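\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\dd}{\mathrm{d}}

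\title[Small balls of generic sub-Riemannian structures]{Generic sub-Riemannian structures with arbitrarily small non-contractible balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that non-contractible balls of arbitrarily small radius are a generic phenomenon in sub-Riemannian geometry. On a closed manifold of dimension $n\geq C_0m^2$ with nonzero Euler characteristic, an open dense set of $m$-tuples of vector fields has non-simply connected balls of every small radius, and arbitrarily small spheres that are not topological hypersurfaces. The centers depend on the radius and converge to a point, which is regular when $n<m^3/3$. On suitable spheres, the same holds for a generic rank-two distribution and every metric on it. Conversely, we show that small balls are uniformly Euclidean for a class of step-three structures that may carry Goh--Legendre minimizers. This class contains all Engel and Cartan structures, and shows that the order $m^2$ is optimal at regular points.
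\end{abstract}

\maketitle

\section{Introduction and statement}

On a compact Riemannian manifold there is a radius below which every ball, wherever it is centered, is a Euclidean ball. Montgomery asked whether small sub-Riemannian balls are Euclidean balls too \cite[Section~10.3]{Montgomery}. Agrachev stressed that balls and spheres are poorly understood even for generic structures, and asked whether small balls are contractible and small spheres are topological manifolds \cite{Agrachev}.

Baryshnikov gave a positive answer in step two \cite{Baryshnikov}. Rizzi and Rovelli extended it to the points at which every abnormal minimizer of the nilpotent approximation has Morse index larger than its corank \cite{RR}. For generic distributions of rank at least three there are no nonconstant Goh curves, and the distance is locally Lipschitz off the diagonal \cite{AG,CJT}. One might therefore hope that a small perturbation always restores the Riemannian picture.

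We show that this is false. Here ``small'' is meant in the locally uniform sense, as in \cite{DSV}: one radius should work for all centers near a given point.

Let $M$ be a connected smooth $n$-manifold, and let $X=(X_1,\dots,X_m)$ be a bracket-generating family of smooth vector fields, with Carnot--Carath\'eodory distance $d$. We write $B_q(r)$, $\overline B_q(r)$ and $S_q(r)$ for the sets where $d(q,\cdot)$ is $<r$, $\leq r$ and $=r$. Let $\cL^k(q)$ be the span at $q$ of the brackets of length at most $k$. A point is \emph{regular} if the dimensions of these spaces are constant near it. Spaces of vector fields and of distributions carry the Whitney $C^\infty$ topology.

\begin{definition}\label{def:degenerate}
\emph{Small balls degenerate at $q_0$} if there is a continuous curve $q:[0,\varepsilon)\to M$, with $q(0)=q_0$, such that for every $0<r<\varepsilon$:
\begin{enumerate}[label=\textup{(\roman*)}]
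\item neither $B_{q(r)}(r)$ nor $\overline B_{q(r)}(r)$ is simply connected;
\item $S_{q(r)}(r)$ is not homotopy equivalent to $S^{n-1}$;
\item for some $r'\in(0,r)$, the sphere $S_{q(r)}(r')$ is not a topological $(n-1)$-manifold.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
There is a universal constant $C_0$ with the following property. Let $m\geq2$ and $n\geq C_0m^2$; if $m=2$, it suffices that $n\geq411$. Then there is an open dense set $\mathcal G$ of $m$-tuples of vector fields on $M$, all bracket-generating, such that for $X\in\mathcal G$ small balls degenerate at every zero $q_0$ of
\[
 [X_1,[X_1,X_2]].
\]
The fields $X_1,\dots,X_m$ are linearly independent at $q_0$. If $n<m^3/3$, then $q_0$ is a regular point, with growth vector $(m,\,m(m+1)/2,\,n)$.

Such a zero exists for every $X\in\mathcal G$ if $M$ is closed and $\chi(M)\neq0$. On an arbitrary $M$, it exists for a nonempty open subset of $\mathcal G$.
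\end{theorem}

In rank two there is a version for distributions, in which the metric plays no role.

\begin{theorem}\label{thm:rank-two}
Let $n\geq411$ and $n\equiv3\pmod 8$. In the nonempty space of rank-two distributions on $S^n$ there is an open dense set whose elements are bracket-generating and have a point at which small balls degenerate for every choice of the metric.
\end{theorem}

We also prove a result in the opposite direction. For $u\in\R^m$ put $X_u:=\sum_iu_iX_i$. Let $\overline B^n$ be the closed Euclidean unit ball.

\begin{theorem}\label{thm:positive}
Let $q_0$ be a regular point at which $X_1,\dots,X_m$ are linearly independent. Assume that
\begin{equation}\label{eq:star}
 \cL^2(q_0)+\operatorname{span}\{[[X_u,X_v],X_w](q_0):v,w\in\R^m\}=T_{q_0}M
 \qquad\text{for every }u\neq0.
\end{equation}
Then, for all $(q,r)$ sufficiently close to $(q_0,0)$ with $r>0$, the sphere $S_q(r)$ is a Lipschitz hypersurface, and $(\overline B_q(r),S_q(r))$ is homeomorphic to $(\overline B^n,S^{n-1})$.
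\end{theorem}

\begin{corollary}\label{cor:low}
Let $m\leq n\leq\frac34m(m-1)$. For an open dense set of $m$-tuples, the conclusion of Theorem~\ref{thm:positive} holds at every regular point.
\end{corollary}

So the dimension at which small balls begin to degenerate stably at regular points has order exactly $m^2$.

\begin{remark}[Comparison with the index condition]
At a regular point of rank $m$ and step at most three, the hypothesis of \cite[Theorem~1.1]{RR} implies \eqref{eq:star}. Indeed, let $\fg_1\oplus\fg_2\oplus\fg_3$ be the tangent Carnot algebra, and suppose that $0\neq\xi\in\fg_3^*$ annihilates $[[u,\fg_1],\fg_1]$. Then $\xi$ descends to the quotient by the ideal generated by $u$. Hence the $\xi$-component of the endpoint map vanishes to third order at the constant control $u$, and the corresponding line is an abnormal minimizer of index zero.

The converse fails. Engel and Cartan structures have abnormal minimizers of index zero in their tangent groups, and they satisfy \eqref{eq:star}, because $[u,\fg_1]=\fg_2$ in rank two.
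\end{remark}

\subsection{Ideas of the proof}
As in Klingenberg's lemma, the topology comes from a short geodesic loop. A figure-eight made of two tangent circles has zero signed area. At scale $s$, its horizontal lift therefore misses the starting point by $2\pi s^3[X_1,[X_1,X_2]]$, up to higher order. Near a nondegenerate zero of this field, we can move the starting point so that the lift closes exactly.

In large dimension, the brackets of a generic family satisfy no further relation there, within a large prescribed list. Consequently, many iterated integrals of a horizontal curve are almost determined by its endpoint. They show that the two circles are the only nearly shortest routes to the midpoint of the loop, and that the loop cannot be shrunk.

This last step rests on integrals of squared defining functions, a device of Liu and Sussmann \cite{LS}. The curvature of the figure-eight jumps where the circles meet. To control this junction we use a defining function that is itself an integral, an idea taken from the non-$C^2$ minimizers of Cavallucci, Le Donne and Nicolussi Golo \cite{CLN}.

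For Theorem~\ref{thm:positive}, we combine the compactness argument of \cite{RR} with the convex hull criterion of Grove and Shiohama \cite{GS}. The new point is that, in step three, the integral of the Legendre form along a curve depends only on the final point and covector. Legendre-positive covectors therefore cannot cancel each other.

\subsection{Closing thoughts}
In Theorems~\ref{thm:main} and~\ref{thm:rank-two} the center moves with the radius. These results do not decide whether a generic structure can have arbitrarily small non-contractible balls about one fixed center. The constant $C_0$ that we obtain is enormous, and we have not tried to optimize it, nor the number $411$.

\section{Preliminaries}\label{sec:prelim}

Background on sub-Riemannian geometry can be found in \cite{ABB,Bellaiche}.

\subsection{Brackets and signatures}
Set $N:=11$ if $m=2$, and $N:=3100$ if $m\geq3$. Let $\mathbb A$ be the free associative algebra on $e_1,\dots,e_m$, modulo the words of length greater than $N$, with any fixed norm. Let $\delta_s$ multiply words of length $k$ by $s^k$. Let $\ff\subset\mathbb A$ be the Lie algebra generated by the $e_i$. We denote by $Y\mapsto X_Y$ the linear map sending each bracket of the $e_i$ of length at most $N$ to the same bracket of the $X_i$, and we put
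\[
 R:=[e_1,[e_1,e_2]].
\]

We call the letters $e_3,\dots,e_m$ \emph{transverse}. Write $\ff=\fh\oplus\fj$, where $\fh$ is spanned by the brackets with at most two transverse letters, and the ideal $\fj$ by the others. Counting words gives $\dim\fh\leq N^32^Nm^2$, and we take $C_0:=3100^3\,2^{3100}$. If $m=2$, Witt's formula gives $\dim\fh=412$. In all cases, the hypothesis of Theorem~\ref{thm:main} implies
\begin{equation}\label{eq:dimension}
 n\geq\dim\fh-1.
\end{equation}

By a \emph{path} we mean a Lipschitz curve $\gamma$ in $\R^m=\operatorname{span}\{e_i\}$ starting at $0$. Its \emph{signature} $\sigma(\gamma)\in\exp\ff$ is the final value of the solution of $\dot\sigma=\sigma\dot\gamma$, $\sigma(0)=1$. The coefficients of $\sigma(\gamma)$ are the iterated integrals of $\gamma$. The concatenation $\gamma*\gamma'$ has signature $\sigma(\gamma)\sigma(\gamma')$, and running a path backwards inverts its signature. A product of iterated integrals is a linear combination of iterated integrals in the same letters.

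Let $\cE_q(\gamma)$ be the endpoint of the horizontal curve from $q$ with control $\dot\gamma$. We use the Chen--Strichartz formula \cite{Strichartz}: in coordinates,
\begin{equation}\label{eq:chen}
 \cE_q(s\gamma)=\exp\bigl(X_{\delta_s\log\sigma(\gamma)}\bigr)(q)+O(s^{N+1}).
\end{equation}
The error is uniform for paths of bounded length, for $q$ in a compact set, and for fields in a $C^\infty$-bounded set.

\subsection{The transverse variables}
We write paths as $\gamma=(\zeta,w)$, with $\zeta=x+iy\in\mathbb C=\R^2$ and $w\in\R^{m-2}$. For a path defined on $[0,2\pi]$, put
\[
 \mu(\gamma):=\bigl(\|w\|_2\|\dot w\|_2\bigr)^{1/2}.
\]
If $m=2$, then $\mu=0$. We will repeatedly use the inequality
\begin{equation}\label{eq:interp}
 \|F\|_\infty^2\leq2\|F\|_2\|\dot F\|_2\qquad\text{if }F(0)=0.
\end{equation}

\begin{lemma}\label{lem:transverse}
If $\gamma:[0,2\pi]\to\R^m$ is a $2$-Lipschitz path, the component of $\sigma(\gamma)$ with exactly $j$ transverse letters is $O(\mu(\gamma)^j)$.
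\end{lemma}

\begin{proof}
Regard $\zeta$ and $w$ as elements of $\mathbb A$, and write $\sigma(\gamma|_{[0,t]})=G(t)e^{w(t)}$. Then $\dot G=GK$, where
\[
 K=e^w\dot\zeta e^{-w}+e^w\dot we^{-w}+e^w\tfrac{\dd}{\dd t}e^{-w}.
\]
The two terms $\pm\dot w$ in $K$ cancel. So the component of $K$ with $j$ transverse letters is $O(|w|^j)$ if $j\leq1$, and $O(|w|^j+|w|^{j-1}|\dot w|)$ if $j\geq2$. By \eqref{eq:interp} and Cauchy--Schwarz, its $L^1$ norm is $O(\mu^j)$. Iterated integration gives the claim for $G$, and \eqref{eq:interp} gives it for $e^w$.
\end{proof}

\subsection{Closing points}
A pointwise orthogonal change of the fields does not affect the distance. We allow such changes in the next definition for the sake of Theorem~\ref{thm:rank-two}. For Theorem~\ref{thm:main} one can take $l=0$.

\begin{definition}\label{def:closing}
A point $q_0$ is a \emph{closing point} if there is a smooth family $X^a$ of orthogonal changes of $X$ near $q_0$, with $a$ near some $a_*\in\R^l$, such that:
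\begin{enumerate}[label=\textup{(\alph*)}]
\item in coordinates, $(q,a)\mapsto X^a_R(q)$ vanishes and is a submersion at $(q_0,a_*)$;
\item the kernel of $\fh\ni Y\mapsto X^{a_*}_Y(q_0)$ is $\R R$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:local}
Small balls degenerate at every closing point.
\end{proposition}

The estimates behind this proposition occupy the next section.

\section{A rigid figure-eight}\label{sec:rigid}

Fix a closing point $q_0$ and coordinates around it. Throughout, $s>0$ is sufficiently small, and constants are independent of $s$ and of the paths.

Let $c(t):=1-e^{it}$, $0\leq t\leq2\pi$, viewed as a path with $w=0$. The paths $c$ and $-c$ run counterclockwise around the unit circles centered at $1$ and $-1$. Let $\Gamma$ be $c$ followed by $-c$ run backwards. It is closed, it has zero signed area, and by Green's formula
\[
 \tfrac12\int_\Gamma x^2\dd y=2\pi,\qquad\int_\Gamma y^2\dd x=0.
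\]
Hence
\begin{equation}\label{eq:Lambda}
 \Lambda:=\log\sigma(\Gamma)=2\pi R+(\text{terms of length at least }4)\in\fh.
\end{equation}

\begin{lemma}\label{lem:closing}
There is a smooth curve $s\mapsto(q_s,a_s)$ starting at $(q_0,a_*)$ such that $\cE_{q_s}(s\Gamma)=q_s$ for the family $X^{a_s}$.
\end{lemma}

\begin{proof}
By \eqref{eq:chen} and \eqref{eq:Lambda}, the map $(s,q,a)\mapsto s^{-3}(\cE_q(s\Gamma)-q)$ extends smoothly to $s=0$, with value $2\pi X^a_R(q)$. Apply condition (a) and the implicit function theorem.
\end{proof}

From now on we write $X$ for $X^{a_s}$, and $\cE^s(\gamma):=\cE_{q_s}(s\gamma)$. Thus $\cE^s(c)=\cE^s(-c)$. Set
\[
 (\tau,\beta):=\begin{cases}(s^{1/3},\,s^{1/13})&\text{if }m=2,\\ (s^{1030},\,s^{256})&\text{if }m\geq3.\end{cases}
\]
In both cases
\begin{equation}\label{eq:parameters}
 s^{N-10}=\tau^3,\qquad\tau^{1/4}=o(\beta).
\end{equation}
Let $\cP$ be the set of $(1+\tau)$-Lipschitz paths on $[0,2\pi]$, with the uniform topology. Consider the open and closed tubes
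\[
 T_\pm:=\{\gamma\in\cP:\|\gamma\mp c\|_\infty<\beta\},\qquad
 \overline T_\pm:=\{\gamma\in\cP:\|\gamma\mp c\|_\infty\leq\beta\}.
\]

\subsection{Quantities determined by the endpoint}
An \emph{invariant of degree $k$} is a linear combination $\phi$ of iterated integrals, each of length at most $k$ and with at most two transverse letters, such that $\phi(\Gamma*\gamma)=\phi(\gamma)$ for all paths $\gamma$. We also regard $\phi$ as a linear form on $\mathbb A$.

\begin{lemma}\label{lem:comparison}
Let $\phi$ be an invariant of degree $k\leq11$. If $\gamma,\gamma'\in\cP$ and $\cE^s(\gamma)=\cE^s(\gamma')$, then
\[
 |\phi(\gamma)-\phi(\gamma')|\leq C\bigl(s^{N+1-k}+s^{3-k}\mu^3\bigr),\qquad\mu:=\mu(\gamma)+\mu(\gamma').
\]
\end{lemma}

\begin{proof}
Write $L:=\log(\sigma(\gamma)\sigma(\gamma')^{-1})=L_\fh+L_\fj$. By Lemma~\ref{lem:transverse}, $|L_\fj|\leq C\mu^3$.

The path $\gamma$ followed by the reverse of $\gamma'$ lifts to a loop at $q_s$. The field $X_{\delta_sL}$ has $C^1$ norm $O(s)$, so its time-one flow moves $q_s$ by at least $\frac12|X_{\delta_sL}(q_s)|$. By \eqref{eq:chen}, $X_{\delta_sL}(q_s)=O(s^{N+1})$. In the same way, $X_{\delta_s\Lambda}(q_s)=O(s^{N+1})$.

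Fix a graded complement $\fh'$ of $\R R$ in $\fh$. By condition (b) and continuity, $|Y|\leq C|X_Y(q_s)|$ for $Y\in\fh'$. By \eqref{eq:Lambda} there is a bounded $t\in\R$ such that $L_\fh-t\Lambda\in\fh'$. Therefore
\[
 |\delta_s(L_\fh-t\Lambda)|\leq C\bigl(s^{N+1}+|\delta_sL_\fj|\bigr)\leq C\bigl(s^{N+1}+s^3\mu^3\bigr).
\]
The form $\phi$ vanishes on the ideal spanned by the words of length greater than $k$ and the words with at least three transverse letters. Since $\sigma(\gamma)=e^L\sigma(\gamma')$, it follows that $\phi(\gamma)-\phi(e^{t\Lambda}\sigma(\gamma'))$ satisfies the asserted bound. Finally, $t\mapsto\phi(e^{t\Lambda}\sigma(\gamma'))$ is a polynomial equal to $\phi(\gamma')$ at every positive integer. Hence it is constant.
\end{proof}

The final values of $x$ and $y$ are invariants of degree $1$. The quantities
\[
 \mathcal A(\gamma):=\tfrac12\int_\gamma(x\,\dd y-y\,\dd x),\qquad\mathcal M(\gamma):=\int_\gamma y^2\dd x
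\]
are invariants of degrees $2$ and $3$. To define one more invariant, set
\[
 P:=|\zeta|^4-4x^2,\qquad
 \vartheta:=y(2-|\zeta|^2)\,\dd x-x(4-|\zeta|^2)\,\dd y,\qquad
 \alpha:=(x^2-1)\,\dd y-xy\,\dd x.
\]
Along $c$ we have $|\zeta|^2=2x$, $y^2=x(2-x)$, $\dot x=-y$ and $\dot y=x-1$. This gives
\begin{equation}\label{eq:along-c}
 P(c)=0,\qquad\vartheta_c(\dot c)=0,\qquad\alpha_c(\dot c)=x^2-x+1\geq\tfrac34.
\end{equation}
Under $\zeta\mapsto-\zeta$, both $P$ and $\vartheta$ are preserved, while $\alpha$ changes sign. In particular, $P$ and $\vartheta$ vanish along all of $\Gamma$. For a path $\gamma$, put
\[
 Q(t):=\int_{\gamma|_{[0,t]}}\vartheta,\qquad W(\gamma):=\int_\gamma(P^2+Q^2+|w|^2)\,\alpha.
\]
Then $W$ is an invariant of degree $11$, and $W(-\gamma)=-W(\gamma)$.

\subsection{The loop cannot be shrunk}

\begin{proposition}\label{prop:rigid}
If $\gamma_\pm\in\overline T_\pm$ and $\cE^s(\gamma_+)=\cE^s(\gamma_-)$, then $\|\gamma_\pm\mp c\|_{H^1}\leq C\sqrt\tau$.
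\end{proposition}

\begin{proof}
Put $\gamma_1:=\gamma_+$ and $\gamma_2:=-\gamma_-$. Both belong to $\overline T_+$. We drop the index in statements that hold for each of them.

\emph{1. The excess.} Write $\zeta=1-\rho e^{i\varphi}$, with $\rho(0)=1$ and $\varphi(0)=0$. The derivatives $\dot\rho$ and $\dot\varphi$ are bounded. Define
\begin{equation}\label{eq:excess}
 E(\gamma):=\int_0^{2\pi}\bigl(\dot\rho^2+(\rho\dot\varphi-1)^2+|\dot w|^2\bigr)\dd t
 =\|\dot\gamma\|_2^2+2\pi-2\int\rho\,\dd\varphi,
\end{equation}
and $E:=E(\gamma_1)+E(\gamma_2)$. The first expression gives $\|\rho-1\|_\infty+\|\dot\varphi-1\|_2\leq C\sqrt E$, and hence
\begin{equation}\label{eq:H1}
 \|\gamma-c\|_\infty+\|\dot\gamma-\dot c\|_2\leq C\sqrt E.
\end{equation}
The second gives $E\leq C\beta$, because $\int\rho\,\dd\varphi=2\pi+O(\beta)$. We must prove that $E\leq C\tau$, so we may assume $E\geq\tau$.

\emph{2. The defining functions are small.} Along each path consider $F:=(P,Q,w)$, and let $A:=\|F_1\|_2+\|F_2\|_2$. We have $F(0)=0$, and $\|\dot F\|_2\leq C\sqrt E$ by \eqref{eq:along-c} and \eqref{eq:H1}. By \eqref{eq:interp},
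\[
 \|F\|_\infty^2+\mu(\gamma)^2\leq CA\sqrt E.
\]
Moreover, $\alpha_\zeta(\dot\zeta)\geq\frac34-C\beta-C|\dot\gamma-\dot c|\geq\frac12-C|\dot\gamma-\dot c|^2$. Hence
\[
 W(\gamma)\geq\tfrac12\|F\|_2^2-CAE^{3/2}.
\]
Let $\eta:=s^{N-10}+s^{-8}(\mu(\gamma_1)+\mu(\gamma_2))^3$. Lemma~\ref{lem:comparison} yields
\begin{equation}\label{eq:two-relations}
 |W(\gamma_1)+W(\gamma_2)|+|y_1(2\pi)+y_2(2\pi)|\leq C\eta.
\end{equation}
By \eqref{eq:parameters}, $s^{N-10}\leq E^3$. If $m=2$, the second term of $\eta$ vanishes. If $m\geq3$, then $E\leq Cs^{256}$, so $s^{-8}\leq CE^{-1/32}$. In both cases $\eta\leq C(E^3+A^{3/2}E^{23/32})$, and we obtain
\[
 A^2\leq C\bigl(AE^{3/2}+E^3+A^{3/2}E^{23/32}\bigr).
\]
Consequently,
\begin{equation}\label{eq:A}
 A\leq CE^{23/16},\qquad\eta\leq CE^{23/8}.
\end{equation}

\emph{3. Distance from the circle.} Put $p:=\rho^2-1=|\zeta|^2-2x$, so that
\begin{equation}\label{eq:P-p}
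 P=p\,(2|\zeta|^2-p).
\end{equation}
We have $\|p\|_\infty+\|\dot p\|_2\leq C\sqrt E$ and $|c(t)|=2\sin(t/2)$. By \eqref{eq:H1}, the second factor in \eqref{eq:P-p} is at least $\sqrt E$ outside two intervals of length $O(E^{1/4})$ at the ends of $[0,2\pi]$. Together with \eqref{eq:interp}, this gives
\begin{equation}\label{eq:p}
 \|p\|_2^2\leq CE^{5/4}+A^2/E\leq CE^{5/4},\qquad\|p\|_\infty\leq CE^{9/16}.
\end{equation}

\emph{4. The final value of $Q$.} The form $\vartheta$ vanishes at the origin, and $\vartheta_c(\dot c)=0$. Therefore
\[
 |\dot Q|\leq C\bigl(|\zeta-c|+|c|\,|\dot\zeta-\dot c|\bigr).
\]
On $I:=[2\pi-\sqrt E,2\pi]$ this gives $\|\dot Q\|_{L^2(I)}\leq CE^{3/4}$. Averaging the identity $Q(2\pi)^2=Q(t)^2+2\int_t^{2\pi}Q\dot Q$ over $t\in I$, we find
\begin{equation}\label{eq:Q}
 Q(2\pi)^2\leq A^2E^{-1/2}+CAE^{3/4}\leq CE^{35/16}.
\end{equation}

\emph{5. The first variation of length.} Use $(p,\varphi)$ as coordinates near the circle. A direct computation gives
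\[
 \dd\vartheta=(4|\zeta|^2-6)\,\dd x\wedge\dd y=(2|\zeta|^2-3)\,\dd p\wedge\dd\varphi.
\]
Let $h(p,\varphi)$ be the integral of $\vartheta$ along the radial segment from the circle to the point $(p,\varphi)$. Then $|h|\leq C|p|(|\zeta|+|p|)$, and $\vartheta-\dd h=g\,\dd\varphi$ for a smooth function $g$. This function satisfies $g(0,\varphi)=0$ and $\partial_pg=2|\zeta|^2-3$. By \eqref{eq:P-p},
\[
 \vartheta=\dd h+\bigl(P-3p+O(p^2)\bigr)\dd\varphi.
\]
We integrate along $\gamma$. Since $|\zeta(2\pi)|\leq C\sqrt E$, estimates \eqref{eq:A}, \eqref{eq:p} and \eqref{eq:Q} give
\[
 \Bigl|\int p\,\dd\varphi\Bigr|\leq C\bigl(|Q(2\pi)|+A+\|p\|_2^2+\|p\|_\infty\sqrt E\bigr)\leq CE^{17/16}.
\]
As $\rho=1+p/2+O(p^2)$, we conclude that $\int\rho\,\dd\varphi=\varphi(2\pi)+O(E^{17/16})$.

Next, $y=-\rho\sin\varphi$ and $\varphi(2\pi)=2\pi+O(\sqrt E)$. Using \eqref{eq:p} again,
\[
 \varphi(2\pi)=2\pi-y(2\pi)+O(E^{17/16}).
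\]
Add these identities for $\gamma_1$ and $\gamma_2$. By \eqref{eq:two-relations} and \eqref{eq:A},
\[
 \int\rho_1\,\dd\varphi_1+\int\rho_2\,\dd\varphi_2=4\pi+O(E^{17/16}).
\]
Now \eqref{eq:excess} gives $E\leq4\pi(1+\tau)^2-4\pi+CE^{17/16}$. Since $E\leq C\beta$ is small, the last term can be absorbed, and $E\leq C\tau$.
\end{proof}

\subsection{There is no third route}
Define the compact set
\[
 Z:=\cE^s(\overline T_+)\cap\cE^s(\overline T_-).
\]
It contains $\cE^s(c)$.

\begin{proposition}\label{prop:isolated}
Every $\gamma\in\cP$ with $\cE^s(\gamma)\in Z$ belongs to $T_+\cup T_-$.
\end{proposition}

\begin{proof}
We use Hurwitz's proof of the isoperimetric inequality. By Proposition~\ref{prop:rigid}, $\gamma=(\zeta,w)$ has the same endpoint as a path $\gamma_+$ with $\|\gamma_+-c\|_{H^1}\leq C\sqrt\tau$. Put $D:=\|\dot w\|_2$, so that $\mu(\gamma)\leq CD\leq C'$. Lemma~\ref{lem:comparison} in degree two gives
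\[
 |\zeta(2\pi)|+|\mathcal A(\gamma)-\pi|\leq C(\sqrt\tau+sD^2).
\]
Expand $\zeta(t)-\frac t{2\pi}\zeta(2\pi)=\sum_{j\in\mathbb Z}z_je^{ijt}$. Then
\[
 2\pi\sum j^2|z_j|^2+D^2\leq2\pi(1+\tau)^2,\qquad
 \pi\sum j|z_j|^2=\pi+O(\sqrt\tau+sD^2).
\]
Subtracting twice the second relation from the first, and absorbing $CsD^2$, we get
\[
 \sum j(j-1)|z_j|^2+D^2\leq C\sqrt\tau,\qquad|z_1|=1+O(\sqrt\tau).
\]
Since $\zeta(0)=0$, it follows that $\|\gamma-\omega c\|_{H^1}\leq C\tau^{1/4}$, where $\omega:=-z_1/|z_1|$.

By Green's formula, $\mathcal M(\omega c)=-2\pi\operatorname{Im}\omega$. On the other hand, Lemma~\ref{lem:comparison} in degree three gives
\[
 \mathcal M(\gamma)=\mathcal M(\gamma_+)+O(\tau^{3/4})=O(\sqrt\tau).
\]
Hence $|\operatorname{Im}\omega|\leq C\tau^{1/4}$, and $\gamma$ is within $C\tau^{1/4}$ of $c$ or of $-c$. We conclude by \eqref{eq:parameters}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

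\subsection*{Proof of Proposition~\ref{prop:local}}
Put $r:=2\pi s(1+\tau)$. This is a continuous increasing function of $s$, so we can define $q(r):=q_s$. All balls and spheres below are centered at $q_s$, and lie in a fixed chart diffeomorphic to $\R^n$. The space $\cP$ is compact, and $\cE^s$ maps it continuously onto $\overline B(r)$. Hence $\cE^s:\cP\to\overline B(r)$ is a quotient map. By Proposition~\ref{prop:isolated}, the open set
\[
 O:=M\setminus\cE^s\bigl(\cP\setminus(T_+\cup T_-)\bigr)
\]
contains $Z$.

\emph{1. The balls.} Choose a continuous function $\kappa:M\to[0,1]$ equal to $1$ on $Z$ and to $0$ outside $O$. Define $\psi:\cP\to\R$ by $\psi:=\kappa\circ\cE^s$ on $T_+$, and $\psi:=0$ elsewhere. The closed tubes are disjoint, so the boundary of $T_+$ is mapped outside $O$. Thus $\psi$ is continuous.

Suppose that $\gamma\in T_+$ and $\gamma'\notin T_+$ have the same endpoint. If $\gamma'\in T_-$, this endpoint is in $Z$, and $\psi(\gamma)=1$. Otherwise it is outside $O$, and $\psi(\gamma)=0$. Therefore $e^{2\pi i\psi}$ descends to a continuous map
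\[
 \Psi:\overline B(r)\longrightarrow S^1.
\]
The curve $t\mapsto\cE^s(tc)$, $-1\leq t\leq1$, is a loop in $\overline B(2\pi s)\subset B(r)$. Since $\psi(-c)=0$ and $\psi(c)=1$, the map $\Psi$ has degree one on it. This proves (i).

\emph{2. The sphere of radius $r$.} If $\Psi|_{S(r)}$ were null-homotopic, it would lift to a continuous real function. By Tietze's theorem, we could then extend $\Psi$ from $\overline B(r)$ to all of $M$. This is impossible, because the loop above is contractible in the chart. Thus $S(r)$ has an essential map to $S^1$, which proves (ii).

\emph{3. A singular sphere.} Let $\cP_\ell\subset\cP$ consist of the $\ell$-Lipschitz paths. By compactness, there is a least $\ell_*\in(0,1]$ such that $\cE^s(\overline T_+\cap\cP_{\ell_*})$ and $\cE^s(\overline T_-\cap\cP_{\ell_*})$ have a common point $z$. Put $r':=2\pi s\ell_*<r$, $S:=S(r')$, and
\[
 O_\pm:=\bigcup_{\ell<\ell_*}\cE^s(T_\pm\cap\cP_\ell)\subset B(r').
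\]
These two sets are disjoint, and they cover $B(r')\cap O$. They are open, since points near an endpoint are reached by appending a short path and reparametrizing.

By Proposition~\ref{prop:isolated}, the two paths ending at $z$ lie in the open tubes. Multiplying them by $t\uparrow1$ shows that $z$ is in the closure of both $O_+$ and $O_-$. It therefore belongs to neither, and so $z\in S$.

Suppose that $S$ is a topological $(n-1)$-manifold, and let $S_1$ be its component containing $z$. By the Jordan--Brouwer theorem, $S_1$ is the boundary of each of its two complementary domains in the chart. The connected set $B(r')$ lies in one of them. Since $S=S_1$ near $z$, the point $z$ is also in the closure of $O_0:=M\setminus\overline B(r')$.

Choose a connected open neighborhood $U\subset O$ of $z$ in the chart such that $U\cap S$ is connected. The set $U\setminus S$ is covered by the disjoint open sets $O_+,O_-,O_0$, and it meets all three. With $\mathbb Z_2$ coefficients, the exact sequence
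\[
 H^{n-1}_c(U\cap S)\longrightarrow H^n_c(U\setminus S)\longrightarrow H^n_c(U)
\]
then has outer terms of dimension one and a middle term of dimension at least three. This contradiction proves (iii). \hfill\qed

\subsection*{Proof of Theorem~\ref{thm:main}}
Bracket-generating tuples contain an open dense set \cite{Lobry}. We show that, generically, conditions (a) and (b) hold with $l=0$ at every zero of $X_R$. We work in the vector space of $N$-jets of $m$-tuples at $0\in\R^n$.

If $X_1(0)=0$, then $X_R(0)=(\dd_0X_1)^2X_2(0)$. So the jets with $X_1(0)=X_R(0)=0$ have codimension greater than $n$. If $X_1(0)\neq0$, then $X_R(0)$ is a surjective affine function of the second derivatives, for each fixed $1$-jet. Therefore
\[
 \cZ:=\{X_1(0)\neq0,\ X_R(0)=0\}
\]
is a connected analytic manifold of codimension $n$.

Each of the following three conditions fails on the trace of an algebraic set on $\cZ$, and we exhibit a jet in $\cZ$ where it holds.
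\begin{itemize}[leftmargin=2em]
\item Condition (a). Take $X_1=\partial_1$ and $X_2=\frac16x_1^3\partial_1+\frac12x_1^2\sum_{i\geq2}x_i\partial_i$. Then $X_R=\sum_ix_i\partial_i$.
\item Condition (b). Let $H$ be the simply connected group with Lie algebra $\ff/\fj\simeq\fh$. Its left-invariant fields descend to $\exp(\R R)\backslash H$, and the kernel of their evaluation at the base point is $\R R$. By \eqref{eq:dimension}, we can add a Euclidean factor to reach dimension $n$.
\item If $n<m^3/3$, the condition $\cL^3(0)=\R^n$. The free step-three Carnot group of rank $m$ has dimension greater than $m^3/3$. Take its quotient by a subspace of the third layer that contains $R$ and has the appropriate dimension.
\end{itemize}
It follows that the jets with $X_R(0)=0$ violating one of these conditions form a closed algebraic set of codimension greater than $n$. This set is invariant under changes of coordinates. By Thom's transversality theorem, the tuples whose jets avoid it form an open dense set. Let $\mathcal G$ be its intersection with the open dense set from \cite{Lobry}.

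For $X\in\mathcal G$, every zero of $X_R$ is a closing point, and Proposition~\ref{prop:local} applies. Condition (b) implies that a basis of the brackets of length at most two is independent at $q_0$. This gives the assertions on the rank and, when $n<m^3/3$, on the growth vector.

If $M$ is closed and $\chi(M)\neq0$, then $X_R$ has a zero by the Poincar\'e--Hopf theorem. On any $M$, some tuple has a nondegenerate zero of $X_R$, and such a zero persists under small perturbations. \hfill\qed

\subsection*{Proof of Theorem~\ref{thm:rank-two}}
The sphere $S^n$ carries three pointwise independent vector fields, but not four \cite{Adams}. Every plane bundle over it is trivial. The map from pointwise independent pairs $(X_1,X_2)$ to the distributions they span is thus surjective, and it is continuous and open. So it suffices to find an open dense set of pairs with the stated property.

Write $X_3:=[X_1,X_2]$. Call $q_0$ \emph{good} if $X_1,X_2,X_3$ are independent at $q_0$, if the section $\overline X_R$ of $TM/\cL^2$ induced by $X_R$ vanishes transversally at $q_0$, and if $\dim\cL^{11}(q_0)=411$. At a zero of $\overline X_R$, this dimension is at most $411$. Hence having a good point is an open condition.

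\emph{1. Good points exist generically.} Consider jets of independent pairs. The value $X_3(0)$ is a surjective affine function of the first derivatives, and then $X_R(0)$ is a surjective affine function of the second ones. Hence the jets for which $X_3(0),X_R(0)$ have rank one modulo $X_1(0),X_2(0)$ form a connected analytic manifold $\cZ'$ of codimension $n-3$. Rank zero has codimension $2(n-2)>n$.

The jets in $\cZ'$ with $\dim\cL^2<3$ or $\dim\cL^{11}<411$ form a proper analytic subset, by the example $\exp(\R R)\backslash H$ above. For a dense set of pairs, the jet extension avoids the rank-zero set, and is transverse to $\cZ'$ and to the strata of this subset. The four fields $X_1,X_2,X_3,X_R$ are dependent somewhere. So the preimage of $\cZ'$ is a nonempty three-manifold, and its points are good outside a set of dimension at most two.

\emph{2. Good points are closing points for every metric.} The Gram--Schmidt process multiplies $\overline X_R$ by a nowhere vanishing function. We may therefore assume that $X_1,X_2$ are orthonormal. Choose coordinates centered at $q_0$ with $X_i(q_0)=\partial_i$ for $i=1,2$, and set
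\[
 \theta:=a_0+a_1x_2+a_2x_1^2+a_3x_1x_2,\qquad
 X_1^a+iX_2^a:=e^{-i\theta}(X_1+iX_2).
\]
Then $[X_1^a,X_2^a]=X_3-(X_1\theta)X_1-(X_2\theta)X_2$. Taking one more bracket gives
\begin{equation}\label{eq:rotation}
 X_R^a\equiv\cos\theta\,X_R+\sin\theta\,[X_2,X_3]\pmod{\cL^2}.
\end{equation}
For $a_0=0$ it also gives, at the point $q_0$,
\[
 X_R^a=X_R-a_1X_3-2a_2X_1-a_3X_2+v(a_1),
\]
where $v(a_1)\in\cL^1(q_0)$ depends only on $a_1$. Thus $(a_1,a_2,a_3)\mapsto X_R^a(q_0)$ is a diffeomorphism onto $\cL^2(q_0)$. Let $a_*$ be its zero, with $a_0=0$.

By \eqref{eq:rotation}, the differential in $(q,a_0)$, taken modulo $\cL^2$, is $\dd\overline X_R+[X_2,X_3]\,\dd\theta$. It is onto, because $\dd\overline X_R$ is onto and $\dd\theta$ can be cancelled by varying $a_0$. This proves (a). The space $\cL^{11}(q_0)$ does not depend on the frame, and has dimension $\dim\fh-1$. This proves (b), and Proposition~\ref{prop:local} applies. \hfill\qed

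\subsection*{Proof of Theorem~\ref{thm:positive}}
The nilpotent approximation at $q_0$ is a Carnot group $G\simeq\R^n$, with Lie algebra $\fg_1\oplus\fg_2\oplus\fg_3$, where $\fg_1=\R^m$ and possibly $\fg_3=0$. Hypothesis \eqref{eq:star} says that $[[u,\fg_1],\fg_1]=\fg_3$ for $u\neq0$. Denote by $d_0$ the distance from the identity, and by $\cE_0$ the endpoint map on $L^2([0,1];\R^m)$.

Since $q_0$ is regular, privileged coordinates can be chosen to depend smoothly on the center $q$. Let $d_{q,r}$ be the distance from the origin, and $\cE_{q,r}$ the endpoint map, of the structure blown up at $q$ at scale $r$. As $(q,r)\to(q_0,0)$, the rescaled fields converge in $C^\infty_{\mathrm{loc}}$, and $d_{q,r}\to d_0$ locally uniformly \cite{Bellaiche,ALN}.

We use two standard consequences. First, $\cE_{q,r}\to\cE_0$ in $C^2$, uniformly on bounded sets. Second, minimizing controls with bounded endpoints exist, and subconverge strongly to minimizing controls of $G$. The proofs in \cite[Lemma~3.1 and Proposition~3.2, Steps~2--3]{RR} use only the above convergence, and apply with the additional parameter $q$.

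\emph{1. Limiting normals.} Put $f_{q,r}:=\frac12d_{q,r}^2$ and $K:=\{\frac12\leq d_0\leq2\}$. A \emph{proximal subgradient} is the differential of a $C^2$ function touching from below. Let $p$ be a proximal subgradient of $f_{q,r}$ at $z\in K$, and let $u$ be a minimizing control reaching $z$. The first- and second-order conditions for a minimum give
\begin{equation}\label{eq:optimality}
 p\circ\dd_u\cE_{q,r}=\langle u,\cdot\rangle,\qquad
 \|v\|^2-p\bigl(\dd_u^2\cE_{q,r}[v,v]\bigr)\geq0\quad\text{for }v\in\ker\dd_u\cE_{q,r}.
\end{equation}
In particular, $|p|$ is bounded below by a positive constant for $(q,r)$ near $(q_0,0)$.

Let $\cN$ be the compact set of all limits of pairs $(z,p/|p|)$ along sequences $(q,r)\to(q_0,0)$. Let $\cN_z$ be its fiber over $z$. For $\lambda\in\cN_z$, passing to the limit gives a minimizing control $u$ of $G$ reaching $z$, and a number $\nu\geq0$, such that $\lambda\circ\dd_u\cE_0=\nu\langle u,\cdot\rangle$. Let $V_0$ be the generator of the dilations of $G$. By homogeneity, $V_0(z)=\dd_u\cE_0(u)$, and so
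\begin{equation}\label{eq:euler}
 \lambda(V_0)=\nu\|u\|^2\geq0.
\end{equation}

The quadratic forms in \eqref{eq:optimality} have negative index at most $n$ on all of $L^2$, and this property passes to the limit after division by $|p|$. Hence, if $\nu=0$, then $\xi:=-\lambda$ is an abnormal multiplier of finite index. By \cite[Theorem~12.12]{ABB}, its lift $\xi(t)$ satisfies the Goh and generalized Legendre conditions. In the left trivialization these read, for almost every $t$,
\begin{equation}\label{eq:goh}
 \xi(t)|_{\fg_1\oplus\fg_2}=0,\qquad\xi(t)\bigl([[u(t),v],v]\bigr)\geq0\quad\text{for all }v\in\fg_1.
\end{equation}

\emph{2. The normals do not cancel.} We claim that $0$ is not in the convex hull of $\cN_z$. Suppose that $\sum_ic_i\lambda_i=0$, with $c_i>0$ and $\lambda_i\in\cN_z$. By \eqref{eq:euler}, all the numbers $\nu_i$ vanish, so \eqref{eq:goh} holds for each $i$.

The lifts satisfy $\frac{\dd}{\dd t}\xi_i(t)(Y)=\xi_i(t)([u_i(t),Y])$. Thus $\xi_i(t)$ is a constant nonzero element $\xi_i$ of $\fg_3^*$, and it annihilates $[u_i(t),\fg_2]$ for almost every $t$. By the Jacobi identity, the bilinear form
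\[
 b_{i,t}(v,w):=\xi_i\bigl([[u_i(t),v],w]\bigr)
\]
is symmetric. By \eqref{eq:goh}, it is positive semidefinite.

Now $\int_0^1u_i\,\dd t$ is the first-layer component $z^{(1)}$ of $z$, which does not depend on $i$. Therefore
\[
 \sum_ic_i\int_0^1b_{i,t}(v,v)\,\dd t=\Bigl(\sum_ic_i\xi_i\Bigr)\bigl([[z^{(1)},v],v]\bigr)=0.
\]
It follows that $b_{i,t}=0$ for almost every $t$. Since $u_i(t)\neq0$, hypothesis \eqref{eq:star} gives $\xi_i=0$, a contradiction.

\emph{3. A transverse flow.} By separation of convex sets and a partition of unity, there is a smooth field $V_1$, compactly supported in $\R^n\setminus\{0\}$, with $\lambda(V_1)>0$ on $\cN$. Choose $\epsilon>0$ so small that $V:=V_0+\epsilon V_1$ points outward across every Euclidean sphere centered at $0$. The flow of $V$ identifies $\R^n\setminus\{0\}$ with $S^{n-1}\times\R$. We denote these coordinates by $(\theta,t)$, so that $V=\partial_t$.

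By \eqref{eq:euler}, $\lambda(V)>0$ on $\cN$. By compactness, there is $c_0>0$ such that $p(V)\geq c_0|p|$ for all proximal subgradients of $f_{q,r}$ in $K$, and all $(q,r)$ near $(q_0,0)$. In local charts for $(\theta,t)$, it follows that $p(v)\geq c_1|v|$ for some $c_1>0$ and all $v$ in a fixed cone around $\partial_t$. By the proximal mean value inequality \cite[Chapter~3]{CLSW}, $f_{q,r}$ increases strictly along the segments in the interior of $K$ that have these directions.

For $(q,r)$ near $(q_0,0)$, the unit sphere of $d_{q,r}$ lies in the interior of $K$. Every orbit of $V$ goes from the open unit ball to the complement of the closed one, and it can cross the sphere only outward. So it crosses exactly once, at a time $t(\theta)$. The cone condition shows that $t(\theta)$ is Lipschitz. Finally, the map $\rho\theta\mapsto(\theta,t(\theta)+\log\rho)$, extended by $0\mapsto0$, is a homeomorphism from $(\overline B^n,S^{n-1})$ onto the pair formed by the closed unit ball and the unit sphere. Undoing the blowup concludes the proof. \hfill\qed

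\subsection*{Proof of Corollary~\ref{cor:low}}
Consider jets with $X_1(0),\dots,X_m(0)$ independent. In coordinates where $X_i(0)=\partial_i$, the highest-order terms of the brackets of lengths two and three are
\[
 \partial_iX_j-\partial_jX_i,\qquad\partial_i(\partial_jX_k-\partial_kX_j).
\]
They are subject only to antisymmetry and the Jacobi identity. Hence the values at $0$ of a basis of the first three layers $\ff_1\oplus\ff_2\oplus\ff_3$ of $\ff$ depend submersively on the jet.

Condition \eqref{eq:star} fails exactly when, for some $u\neq0$, a nonzero covector annihilates the image of $\ff_1\oplus\ff_2\oplus[[u,\ff_1],\ff_1]$. The last summand is the kernel of the projection of $\ff_3$ onto the third layer of the free Lie algebra of rank $m-1$. Its dimension is therefore $m(m-1)$. Allowing for the choice of $u$ and of the covector up to scale, the jets violating \eqref{eq:star} form a semialgebraic set of codimension at least
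\[
 \tfrac12m(m+1)+m(m-1)-(m-1)-(n-1)=\tfrac32m(m-1)-n+2>n.
\]
By transversality, an open dense set of bracket-generating tuples avoids the closure of this set, and is pointwise independent on a dense subset of $M$. For such a tuple, the rank at a regular point equals $m$, and Theorem~\ref{thm:positive} applies there. \hfill\qed

\end{document}
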